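# Bounded velocities and algebraic decay for the two-species Vlasov–Poisson system with radiation reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bauer's reduced Vlasov–Poisson system with radiation damping for arbitrary smooth, compactly supported data. We prove that the velocity support is bounded uniformly in time and in the damping parameter. Every particle approaches a limiting velocity at an algebraic rate, and the densities, the field and the radiation force decay algebraically in the supremum norm. The method also gives a growth exponent below $1/2$ for the velocity support of the gravitational Vlasov–Poisson system.

## 1. Introduction

For $x,p\in\mathbb R^3$ and $0\le\varepsilon\le1$, consider
$$
\begin{gathered}
\partial_tf^\pm+p\cdot\nabla_xf^\pm\pm(E+\varepsilon D^{[3]})\cdot\nabla_pf^\pm=0,\\
E=-\nabla\big(|x|^{-1}*(\rho^+-\rho^-)\big),\qquad
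D^{[3]}=2\int\big(\rho^+Hj^--\rho^-Hj^+\big)\,dx .
\end{gathered}\tag{1}
$$
Here $\rho^\pm=\int f^\pm dp$ and $j^\pm=\int pf^\pm dp$. The operator $Hj=-\nabla\operatorname{div}(|x|^{-1}*j)$ is bounded on $L^2$. As in Bauer [1], we fix $k\ge1$ and take data with
$$
0\le f^{\circ,\pm}\in C_c^\infty,\qquad \|f^{\circ,\pm}\|_{W^{k,\infty}}\le S_0,\qquad \operatorname{supp}f^{\circ,\pm}\subset\{|x|,|p|\le R_0\}.\tag{2}
$$

### Previous results

Bauer's main theorem [1] gives a unique solution up to a time $\hat T$ independent of $\varepsilon$. On $[0,T]$ with $T<\hat T$, it bounds the supports and the derivatives of order at most $k$ by a constant $M(T)$. Chen and Zhang [2] obtained global solutions for small data.

Kunze and Rendall [6] proved global existence and $L^q$ decay, for certain finite $q$, for a related model. The change of variables in their Remark 2 turns that model into (1). So although [1] leaves large-data global existence open, for fixed $\varepsilon$ it can be read off from [6], and we do not claim it as new. Ma and Zhang [7] proved a sublinear growth bound for the velocity support with radiation damping.

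The strongest large-data results concern the special case of **one species without radiation**, that is, $f^-=0$ and $\varepsilon=0$. Up to logarithms, the velocity support was bounded by $t^{2/15}$ by Chen and Li [3], and by $t^{2/21}$ by Wang [13]. In November 2026, Wang [14] proved that it is bounded, and that
$$\Big|p-\frac{x}{1+t}\Big|\le C\big(1+\log(1+t)\big)^{-3/2}\quad\text{on the support.}$$
By interpolation, this gives $\|E(t)\|_\infty\le Ct^{-1/3}(\log t)^{-2}$ for large $t$.

For the gravitational system, the growth bounds known to me have exponent $2/3$ or larger; see [8, 11].

### New results

**Theorem 1.** *Fix $0<\delta<2/1547$. For all data (2) and all $\varepsilon\in[0,1]$, the unique classical solution of (1) is global. There is a constant $C$, depending only on $\delta$, $R_0$ and $\|f^{\circ,\pm}\|_\infty$, such that the following hold for all $t\ge0$.*

*(a) On $\operatorname{supp}f^\pm(t)$,*
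$$|p|\le C,\qquad |x|\le C(1+t),\qquad \Big|p-\frac x{1+t}\Big|\le C(1+t)^{-\delta}.$$

*(b) Every characteristic in the support has a limiting velocity $p_\infty$, and $|p(t)-p_\infty|\le C(1+t)^{-\delta}$.*

*(c) We have*
$$\|\rho^\pm(t)\|_\infty\le C(1+t)^{-3\delta},\qquad \|E(t)\|_\infty\le C(1+t)^{-137/357},\qquad |D^{[3]}(t)|\le C(1+t)^{-125/119}.$$

*(d) For every $T<\infty$, the derivatives of $f^\pm,E,D^{[3]}$ of order at most $k$ are bounded on $[0,T]$ in terms of $T,k,R_0,S_0$ alone.*

Thus Bauer's theorem holds with $\hat T=\infty$, and its velocity bound is independent of $T$. The radiation force is integrable in time.

Compared with [14], Theorem 1 allows two oppositely charged species and radiation reaction. It is also stronger in the setting of [14]: the logarithmic rate becomes a power, and the field exponent $137/357>0.38$ exceeds $1/3$. For $\varepsilon=0$, the proof of (a)–(c) needs only $C_c^1$ data. We do not expect the exponents to be sharp.

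**Theorem 2.** *Let $f$ be the global classical solution [10] of the gravitational Vlasov–Poisson system with nonnegative $C_c^1$ datum. For every $\beta>110/221$, there is $C$ such that $|p|\le C(1+t)^\beta$ on $\operatorname{supp}f(t)$.*

### Method and credit

The dispersive identity we use is due to Illner–Rein [4] and Perthame [9], and with damping to Kunze–Rendall [6]. Integrating the force along relative trajectories goes back to Pfaffelmoser [10].

The Coulomb-corrected particle energy appears in [13]. In [14], Wang combines it with a weighted passage inequality and Serre's compensated integrability [12], first for a fifth moment and then for a single particle. Our proof has the same two stages. Katriadakis [5] applies Serre's inequality to subsets of particles, as we do.

The power gain comes from two further estimates. A particle of speed $V$ keeps nearly constant velocity for a time of almost $V^{3/2}$ (Lemma 5). On such time intervals, dyadic velocity shells satisfy a bilinear estimate (Lemma 7). Neither estimate uses the sign of the interaction.

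### Standard inequalities

Write $\mathcal Ih=|x|^{-2}*h$. For nonnegative functions and $1\le r<3$,
$$
\|\mathcal Ih\|_{15/4}\lesssim\|h\|_{5/3},\qquad
\int h_1\mathcal Ih_2\lesssim\|h_1\|_{3/2}\|h_2\|_{3/2},\qquad
\|\mathcal Ih\|_\infty\lesssim\|h\|_r^{r/3}\|h\|_\infty^{1-r/3}.\tag{3}
$$
For bounded $g\ge0$, $m>0$ and any vector field $u(x)$,
$$
\int\Big(\int g\,dv\Big)^{1+m/3}dx\lesssim\|g\|_\infty^{m/3}\iint|v-u(x)|^mg\,dv\,dx.\tag{4}
$$

## 2. The main estimate

Let $J$ be a compact interval, $a\in C(J;\mathbb R^3)$ and $\lambda\in C^1(J)$. For $\sigma=\pm1$, let $0\le g^\sigma\in C_c^1(J\times\mathbb R^6)$ be constant along the solutions of
$$
\dot x=v+\sigma a(s),\qquad \dot v=\sigma\lambda(s)E(s,x),\tag{5}
$$
where $E=-\nabla\phi$ and $\phi=|x|^{-1}*\int(g^+-g^-)\,dv$. Put $g=g^++g^-$.

A *particle* is a characteristic $(x_z,v_z)$ whose label $z$ lies in the disjoint union of the two initial supports. Labels carry the measure $d\mu=g^\sigma dx\,dv$. The flow preserves volume, so it transports $\mu$ to $g(s)\,dx\,dv$. Set
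$$M_m(s)=\int|v_z(s)|^m\,d\mu,\qquad Q(s)=\max_z|v_z(s)|.$$
We assume that, for some $C_0\ge1$,
$$
\|g\|_\infty+\sup_J\big(M_2+\|E\|_2+|\lambda|\big)+\int_J|\dot\lambda|+(1+|J|)\sup_J|a|\le C_0.\tag{H}
$$

**Proposition 3.** *Let $110/221<\beta<1/2$. There is $L_0=L_0(C_0,\beta)$ with the following property. Suppose that (H) holds, that $L\ge\max(L_0,|J|,M_0)$, and that*
$$Q\le\tfrac34L^\beta,\qquad M_5\le\tfrac34L^{21/17}$$
*at the left endpoint of $J$. Then $Q\le L^\beta$ and $M_5\le L^{21/17}$ throughout $J$.*

We prove this in Section 4.

## 3. Proof of the theorems

### Proof of Theorem 2

We may assume $\beta<1/2$. Take $g^+=f$, $g^-=0$, $a=0$ and $\lambda=-1$. Conservation of energy and the bound $\|E\|_2^2\lesssim\|\rho\|_{6/5}^2\lesssim M_2^{1/2}$ give (H) on $J=[0,L]$, uniformly in $L$. Proposition 3 then applies for all large $L$. ∎

### Proof of Theorem 1

We use the following local theory from [1, Theorem 2 and its proof in §4]. A unique smooth solution exists on an interval whose length depends only on $R_0$ and the $L^1$ and $L^\infty$ norms of the data. On this interval its derivatives of order at most $k$ are bounded in terms of $k,R_0,S_0$. Moreover,
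$$D^{[3]}=\dot A,\qquad\text{where } A=\int En\,dx,\quad n=\rho^++\rho^-.$$

Shift time so that the initial time is $t=1$, and work on the maximal interval of existence. Constants in this proof depend only on $\delta$, $R_0$ and $\|f^{\circ,\pm}\|_\infty$. Let $\mu$ be the measure on labels and $M$ its total mass.

**Step 1: dispersion, following [6].** Put $a=\varepsilon A$, and $v=p-\sigma a$ for the species $\sigma$. Then $\dot x=v+\sigma a$ and $\dot v=\sigma E$. The potential energy $\mathcal P=\|E\|_2^2/8\pi$ satisfies
$$\dot{\mathcal P}=-\int\sigma E\cdot v\,d\mu-\varepsilon|A|^2,\qquad \int\sigma x\cdot E\,d\mu=\mathcal P.$$
Let $\eta=tv-x$ and $Y=\frac12\int|\eta|^2d\mu+t^2\mathcal P$. Since $\dot\eta=\sigma(tE-a)$,
$$
\dot Y=t\mathcal P-\varepsilon t^2|A|^2-\varepsilon A\cdot\!\int\sigma\eta\,d\mu\le\Big(\frac1t+\frac M{2t^2}\Big)Y.
$$
Hence $Y\lesssim t$. By (3) and (4),
$$\|E\|_2\lesssim t^{-1/2},\qquad \|n\|_{5/3}+\|E\|_{15/4}\lesssim t^{-3/5}.$$
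It follows that
$$|A|\le\|E\|_2^{4/7}\|E\|_{15/4}^{3/7}\|n\|_{5/3}\lesssim t^{-8/7}.$$
Set $b(t)=\int_1^ta$ and $\xi=\eta+\sigma b$. Then
$$
\dot\xi=\sigma tE,\qquad tp-x=\xi+\sigma(ta-b),\qquad |ta-b|\lesssim1,\qquad \int|\xi|^2d\mu\lesssim t.\tag{6}
$$

**Step 2: rescaling.** Let $T=2^i$ with $i\ge0$. Consider an interval $[T,T']\subset[T,2T]$ on which the solution exists. Define
$$
s=-\frac{T^{11/7}}t,\qquad y=\frac{T^{6/7}x}t,\qquad w=T^{-5/7}\xi,\qquad \tilde g^\sigma(s,y,w)=f^\sigma(t,x,p).
$$
The map $(x,p)\mapsto(y,w)$ has Jacobian $T^{3/7}$. So the new measure on labels is $T^{3/7}\mu$, and the field generated by $\tilde g^\pm$ is $\tilde E=t^2T^{-9/7}E$. By (6),
$$
\frac{dy}{ds}=w+\sigma T^{-5/7}(ta-b),\qquad \frac{dw}{ds}=\sigma\frac tT\tilde E.
$$
This has the form (5), with $\lambda=t/T$ increasing in $[1,2]$. The drift is $O(T^{-5/7})$, and $|J|\le T^{4/7}$. Also,
$$\tilde M_2=T^{-1}\!\int|\xi|^2d\mu\lesssim1,\qquad \|\tilde E\|_2^2=t\|E\|_2^2\lesssim1.$$
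Thus (H) holds with $C_0$ independent of $T$, $T'$ and $\varepsilon$.

**Step 3: induction on $T$.** Define $\beta\in(110/221,1/2)$ by $\delta=(2-4\beta)/7$. Take $L=BT^{4/7}$ with $B\ge\max(1,L_0,M)$. In the original variables, the conclusions of Proposition 3 read
$$
\max_z|\xi|\le B^\beta T^{1-\delta},\qquad \int|\xi|^5d\mu\le B^{21/17}T^{458/119}.\tag{7}
$$
Its hypotheses are the same inequalities at $t=T$, with an extra factor $3/4$ on the right.

These hypotheses hold for $T=1$ if $B$ is large. If (7) holds at $t=2T$, they hold for the next dyadic interval, because doubling $T$ multiplies both right-hand sides by more than $4/3$. By induction and (6), on the whole interval of existence,
$$
\max_z|p-x/t|\lesssim t^{-\delta},\qquad \int|p-x/t|^5d\mu\lesssim t^{-137/119}.\tag{8}
$$

**Step 4: conclusions.** Along a particle,
$$\frac d{dt}\frac xt=\frac{p-x/t}t=O(t^{-1-\delta}).$$
So $x/t$ and $p$ are bounded, which gives (a).

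The $L^1$ and $L^\infty$ norms of $f^\pm$ are conserved. By (a), the local theory therefore reaches any finite time in a finite number of steps, independent of $\varepsilon$. This gives global existence and (d). Integrating the last display from $t$ to $\infty$ and using (8) gives (b).

By (8) and (4), $\|n\|_\infty\lesssim t^{-3\delta}$ and $\int n^{8/3}\lesssim t^{-137/119}$. The field bound follows from (3) with $r=8/3$. Finally, $|j^\pm|\lesssim\rho^\pm$ by (a), so
$$
|D^{[3]}|\lesssim\int n^2\le\Big(\int n^{5/3}\Big)^{2/3}\Big(\int n^{8/3}\Big)^{1/3}\lesssim t^{-125/119}.
$$
This proves (c). ∎

## 4. Proof of Proposition 3

From now on, implicit constants depend only on $C_0$. Put
$$\ell=\log L\ge1,\qquad \mathcal M=L^{21/17}.$$
The functions $Q$ and $M_5$ are continuous, and (H) passes to subintervals. By a continuity argument, it suffices to assume
$$Q\le L^{1/2},\qquad M_5\le\mathcal M\qquad\text{on }J,\tag{9}$$
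and to prove
$$
\operatorname{osc}_JM_5\lesssim\ell^2L^{-1/1224}\mathcal M,\qquad
\operatorname{osc}_J|v_z|\lesssim\ell L^{110/221}\quad\text{for all }z.\tag{10}
$$
Indeed, for large $L$ these oscillations are smaller than $\mathcal M/4$ and $L^\beta/4$, respectively.

Write
$$n=\int g\,dv,\qquad q=\int|v|g\,dv,\qquad \alpha=2\sup_J|a|.$$
By (H), $\alpha\lesssim1$ and $|J|\alpha^{4/3}\lesssim1$. By (H), (3) and (4),
$$\|n\|_{5/3}+\|E\|_{15/4}+\int|E|n\,dx+\|\phi\|_\infty\lesssim1.\tag{11}$$
For the last term, use $\|\phi\|_6\lesssim\|E\|_2$ and Morrey's inequality with exponent $15/4>3$. From (3) we also get
$$0\le h\le n\ \text{ and }\ h\lesssim R^3\quad\Longrightarrow\quad\mathcal Ih\lesssim R^{4/3}.\tag{12}$$

### 4.1 Three elementary estimates

Fix a particle $(X,U)$, called the *target*, and a compact interval $I\subset J$. For another particle, or a phase point $(x,v)$, put
$$Z=x-X,\qquad d=v-U,\qquad \kappa=\min(|v|,|d|).$$
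Along particles, $|\dot Z-d|\le\alpha$. We abbreviate $(\mathcal Ih)(s,X(s))$ to $\mathcal Ih(X)$.

For $r>0$ let $\psi(y)=r\arctan(y/r)$. Then $|\psi|\le2r$ and $\psi'>0$ everywhere, and $\psi'\ge1/2$ on $[-r,r]$.

**Lemma 4.**

*(i) For every particle and every Lipschitz function $\omega\ge0$ on $I$,*
$$
\int_I\mathbf 1_{\{|Z|\le r,\ |d|>4\alpha\}}\,\omega|d|^2\,ds\lesssim r\Big(\sum_{s\in\partial I}\omega|d|+\int_I\big(|\dot\omega||d|+\omega|\dot d|\big)\,ds\Big).
$$

*(ii) If $0\le g'\le g$, then at each $(s,x)$,*
$$\Big(\int g'dv\Big)^2\lesssim\int\kappa^3g'dv,\qquad \Big(\int|v|g'dv\Big)^2\lesssim\int|v|^3\kappa^2g'dv.$$

*(iii) Suppose $0\le h\le n+q$ and $\int_I\int_{|x-X(s)|\le r}h^2\,dx\,ds\le rN$ for all $r>0$. Then*
$$\int_I\mathcal Ih(X)\,ds\lesssim\ell\sqrt{|I|N}+|I|/L.$$

*Proof.* (i) Let $\chi(y)=\operatorname{sgn}(y)(|y|-\alpha)_+$. Differentiate $\omega\sum_{i=1}^3\psi(Z_i)\chi(d_i)$ and integrate over $I$. Since $\dot Z_i\chi(d_i)\ge\chi(d_i)^2$, the term containing $\psi'$ is nonnegative. It is $\gtrsim\omega|d|^2$ on the indicated set. The other terms are bounded by the right-hand side.

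(ii) Suppose that weights $u,K\ge0$ satisfy $\int_{\{K\le R\}}u\,dv\lesssim R$ for all $R>0$. Then
$$\int ug'\lesssim R+R^{-1}\int Kug',$$
and optimizing in $R$ gives $(\int ug')^2\lesssim\int Kug'$.

The condition clearly holds for $(u,K)=(1,\kappa^3)$. It also holds for $(u,K)=(|v|,|v|^2\kappa^2)$. Indeed, on $\{K\le R\}$, either $|v|\le R^{1/4}$, or else $|d|\le R^{1/4}$ and $|v|\le R^{1/2}/|d|$. The integral of $|v|$ over either set is $O(R)$.

(iii) We have $\|h\|_\infty\lesssim L^2$ and $\|h\|_1\lesssim L$. So distances $|x-X|$ below $L^{-3}$ or above $L$ contribute $O(|I|/L)$. There remain $O(\ell)$ dyadic annuli. By Cauchy–Schwarz, the annulus of radius $r$ contributes at most
$$Cr^{-2}(|I|r^3)^{1/2}(rN)^{1/2}=C\sqrt{|I|N}.\qquad∎$$

### 4.2 Fast particles change velocity slowly

**Lemma 5.** *There are $c\in(0,1)$ and a dyadic number $W_0\ge200C_0$, depending only on $C_0$, with the following property. Let $W\ge W_0$ and*
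$$|I|\le\Delta_W:=c\,\ell^{-2}W^{3/2}.$$
*If the target has speed $P\ge W$ at some time in $I$, then*
$$\int_I|\dot U|\,ds\le C_0\int_I\mathcal In(X)\,ds\le\frac P{100}.$$

*Proof.* Put $F(I)=\int_I\int|v_z|^2|\dot v_z|\,d\mu\,ds$.

**Step 1: a conditional estimate.** Let $I$ be any interval and $P\ge1$ any number such that
$$P/4\le1+|U|\le4P\ \text{ on }I,\qquad \int_I|\dot U|\le P.$$
Set $\theta=0$ if $|U|>2$ throughout $I$, and $\theta=1$ otherwise. We claim that
$$
\int_I\mathcal In(X)\,ds\lesssim\ell\sqrt{|I|\big(1+F(I)/P\big)}+|I|\big(L^{-1}+\alpha^{4/3}+\theta\big).\tag{13}
$$

Let $R=\max(4\alpha,\theta)$. By (12), the velocities with $|d|\le R$ contribute $O(|I|R^{4/3})$.

For the remaining velocities, take $\omega=\min(|v|^3/P^2,|v|)$. Since $|d|\le|v|+4P$, along every particle we have
$$\omega|d|\lesssim|v|^2,\qquad |\dot\omega||d|+\omega|\dot d|\lesssim P^{-1}|v|^2\big(|\dot v|+|\dot U|\big).$$
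If $|d|>R$, then $\max(|v|,|d|)\ge\max(1,|U|/2)\gtrsim P$. Hence $|v||d|\gtrsim\kappa P$, and so $\omega|d|^2\gtrsim\kappa^3$.

Integrate Lemma 4(i) in $\mu$ and apply Lemma 4(ii). For $h=\int_{|d|>R}g\,dv$, this gives
$$\int_I\int_{|x-X|\le r}h^2\lesssim r\big(1+F(I)/P\big).$$
Lemma 4(iii) now proves (13).

**Step 2: a bound on $F$.** Let $\Delta\le\min(1,|J|)$ be maximal such that $\int_I|\dot v_z|\le1$ for all particles and all $I\subset J$ with $|I|\le\Delta$.

On such an interval, the particles with initial speed at least $1$ contribute at most $4\sup M_2$ to $F(I)$. The others contribute at most $4C_0\int_I\int|E|n$. Thus $F(I)\lesssim1$ by (11).

Apply (13) with $P=1+|U(\min I)|$. It gives $\int_I|\dot U|\lesssim\ell\sqrt\Delta$ for every target. By maximality, either $\Delta=\min(1,|J|)$ or $\Delta\gtrsim\ell^{-2}$. Subdividing, we obtain
$$F(I)\lesssim1+\ell^2|I|\qquad\text{for every interval }I\subset J.\tag{14}$$

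**Step 3: conclusion.** Let $I$ and $P=|U(s_0)|$ be as in the lemma. On any subinterval $I'\ni s_0$ with $\int_{I'}|\dot U|\le P/2$, Step 1 applies with $\theta=0$. By (13) and (14),
$$\int_{I'}\mathcal In(X)\lesssim1+\ell|I|^{1/2}+\ell^2|I|P^{-1/2}\lesssim1+\sqrt c\,P.$$
For small $c$ and large $W_0$, the left side is at most $P/(100C_0)$. Since $|\dot U|\le C_0\mathcal In(X)$, continuity lets us take $I'=I$. ∎

Below, $V$ and $W$ denote dyadic numbers in $[W_0,L^{1/2}]$. Note that $\alpha\le W_0/100$. For each $W$, partition $J$ into
$$N_W\lesssim\ell^2LW^{-3/2}\tag{15}$$
intervals of length at most $\Delta_W$, called *$W$-windows*. Put
$$n_W=\int_{W\le|v|<2W}g\,dv,\qquad m_W=\min(W^{-2},\mathcal MW^{-5}).$$

When $|I|\le\Delta_W$, let $S_W(I)$ be the set of particles whose speed lies in $[W,2W]$ at some time in $I$. By Lemma 5, their speeds stay in $[0.99W,2.02W]$ throughout $I$. Chebyshev's inequality gives
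$$\mu(S_W(I))\lesssim m_W,\qquad \|n_W(s)\|_1\lesssim m_W.\tag{16}$$

### 4.3 Interaction of velocity shells

We use Serre's inequality [12, Theorem 2.3] in the following form. Let $\mathcal A$ be a bounded, compactly supported field of positive semidefinite symmetric $4\times4$ matrices on $\mathbb R^4$, whose row-wise divergence is a finite measure. Then
$$\int_{\mathbb R^4}(\det\mathcal A)^{1/3}\le C\|\operatorname{Div}\mathcal A\|_{\mathrm{TV}}^{4/3}.\tag{17}$$

**Lemma 6.** $\displaystyle\int_J\|n_W\|_2^2\,ds\lesssim\ell^2LW^{-1/2}m_W^{4/3}$.

*Proof.* Fix a $W$-window $I$ and a species $\sigma$. Let $S$ be the set of particles of that species in $S_W(I)$. Let $g_S$ be their phase-space density and $n_S=\int g_S\,dv$. Translating space by $\sigma\int a\,ds$ preserves $\|n_S\|_2$, so we may assume $\dot x_z=v_z$.

Define
$$\mathcal A(Ws,x)=\mathbf 1_I(s)\int(1,v/W)\otimes(1,v/W)\,g_S(s,x,v)\,dv.$$
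For a test function $\varphi$ on $\mathbb R^4$,
$$\int_{\mathbb R^4}\mathcal A\nabla\varphi=\int_S\int_I(1,v_z/W)\,\frac d{ds}\varphi(Ws,x_z(s))\,ds\,d\mu.$$
Integrating by parts in $s$, and using Lemma 5 and (16), gives $\|\operatorname{Div}\mathcal A\|_{\mathrm{TV}}\lesssim m_W$.

Where $n_S>0$, let $\Sigma$ be the covariance matrix of the probability measure $g_S\,dv/n_S$. Then $\det\mathcal A=W^{-6}n_S^4\det\Sigma$. By Chebyshev's inequality, at least half of this measure lies in an ellipsoid of volume $C\sqrt{\det\Sigma}$. Since $g_S\le C_0$, we get $n_S\lesssim\sqrt{\det\Sigma}$. Hence $\det\mathcal A\gtrsim W^{-6}n_S^6$.

Now (17) yields $\int_I\|n_S\|_2^2\,ds\lesssim Wm_W^{4/3}$. Sum over species and windows, using (15). ∎

Define the symmetric quantity
$$\mathcal B(V,W)=\int_J\iint\frac{n_V(s,x)\,n_W(s,y)}{|x-y|^2}\,dx\,dy\,ds.$$

**Lemma 7.** $\displaystyle\sum_{W\le V}W\,\mathcal B(V,W)\lesssim\ell^2L\,V^{-13/24}m_V^{17/18}$.

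*Proof.* **Comparable speeds.** Suppose $V/8<W\le V$, so that $m_W\approx m_V$. Use (3), the inequality $\|h\|_{3/2}\le\|h\|_1^{1/3}\|h\|_2^{2/3}$, Hölder's inequality in time, and Lemma 6:
$$
W\mathcal B(V,W)\lesssim Vm_V^{2/3}L^{1/3}\big(\ell^2LV^{-1/2}m_V^{4/3}\big)^{2/3}\le\ell^2LV^{2/3}m_V^{14/9}.
$$
As $m_V\le V^{-2}$, this is at most $\ell^2LV^{-5/9}m_V^{17/18}$. That suffices, because $5/9>13/24$.

**Separated speeds.** Suppose $W\le V/8$, and split the integral at $|x-y|=r$. By Young's inequality, the bound $\|n_W\|_\infty\lesssim W^3$ and Lemma 6, the near part is at most
$$
Cr\,\ell^2L\min\Big(m_VW^3,\ (VW)^{-1/4}(m_Vm_W)^{2/3}\Big).\tag{18}
$$

For the far part, fix a $W$-window $I$ and particles $z\in S_V(I)$, $z'\in S_W(I)$. By Lemma 5 there is a unit vector $\nu$ with $\nu\cdot v_z\ge0.99V$ on $I$. Hence $\zeta=\nu\cdot(x_z-x_{z'})$ satisfies
$$\dot\zeta\ge0.99V-2.02W-\alpha\ge V/2.$$
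It follows that
$$
\int_I\frac{\mathbf 1_{\{|x_z-x_{z'}|>r\}}}{|x_z-x_{z'}|^2}\,ds\le\frac2V\int_{\mathbb R}\min(r^{-2},\zeta^{-2})\,d\zeta=\frac8{rV}.
$$
By (15) and (16), the far part is at most
$$Cr^{-1}\ell^2L\,V^{-1}W^{-3/2}m_Vm_W.\tag{19}$$

Optimize the sum of (18) and (19) in $r$, and use $m_W\le W^{-2}$. This gives
$$
W\mathcal B(V,W)\lesssim\ell^2L\min\Big(m_VV^{-1/2}W^{3/4},\ m_V^{5/6}V^{-5/8}W^{-37/24}\Big).
$$
The geometric mean of the two entries, with weights $2/3$ and $1/3$, is
$$m_V^{17/18}V^{-13/24}W^{-1/72}.$$
This is summable over dyadic $W$. ∎

### 4.4 The fifth moment

For a particle of species $\sigma$, put
$$e_z=|v_z|^2+2\sigma\lambda\,\phi(s,x_z).$$
By (11), $\big|e_z-|v_z|^2\big|\le C_1$ for some $C_1\lesssim1$. In the derivative of $e_z$, the terms $v_z\cdot E$ cancel:
$$\dot e_z=2\sigma\lambda\,\partial_s\phi-2\lambda\,a\cdot E+2\sigma\dot\lambda\,\phi.$$
The continuity equation gives $|\partial_s\phi|\le\mathcal I(q+|a|n)$. Therefore
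$$|\dot e_z|\lesssim\mathcal I(n+q)(x_z)+|\dot\lambda|.\tag{20}$$

Define the corrected speed
$$\gamma_z=(e_z-C_1-16W_0^2)_+^{1/2}.$$
It vanishes when $|v_z|\le4W_0$, and $0\le|v_z|^2-\gamma_z^2\lesssim1$. Hence
$$0\le|v_z|-\gamma_z\lesssim1,\qquad 0\le|v_z|^5-\gamma_z^5\lesssim|v_z|^3.\tag{21}$$
Also, $M_3\le M_2^{2/3}M_5^{1/3}\lesssim\mathcal M^{1/3}$. Let
$$G(I)=\int_I\int\Big|\frac d{ds}\gamma_z^5\Big|\,d\mu\,ds=\frac52\int_I\int\gamma_z^3|\dot e_z|\,d\mu\,ds.$$
Since $n+q\lesssim n+\sum_WWn_W$, estimate (20) gives
$$
G(J)\lesssim\mathcal M^{1/3}+\sum_VV^3\int_J\!\int n_V\,\mathcal In+\sum_{V,W}V^3W\,\mathcal B(V,W).
$$
By symmetry of $\mathcal B$, the last sum is at most twice its part with $W\le V$. By Lemma 5, (15) and (16),
$$\int_J\!\int n_V\,\mathcal In\lesssim N_VVm_V\lesssim\ell^2LV^{-1/2}m_V\le\ell^2LV^{-13/24}m_V^{17/18}.$$
Together with Lemma 7, this yields
$$
G(J)\lesssim\mathcal M^{1/3}+\ell^2L\sum_VV^{59/24}\min(V^{-2},\mathcal MV^{-5})^{17/18}.
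$$
The summand equals $V^{41/72}$ for $V\le\mathcal M^{1/3}$, and it decreases geometrically afterwards. Thus
$$G(J)\lesssim\ell^2L\,\mathcal M^{41/216}=\ell^2L^{-1/1224}\mathcal M.\tag{22}$$
By (21), $\operatorname{osc}_JM_5\le G(J)+C\mathcal M^{1/3}$. This proves the first estimate in (10).

### 4.5 A single particle

**Lemma 8.** *Let $V\ge4W_0$. Let $I$ be a $(V/4)$-window containing a time $s_0$ with $V\le|U(s_0)|<2V$. Then*
$$\int_I\mathcal I(n+q)(X)\,ds\lesssim V+\ell\sqrt{\frac{|I|\,(\mathcal M+G(I))}V}.$$

*Proof.* By (21), there is $C_2\lesssim1$ such that $\gamma_z\ge|v_z|/2$ whenever $|v_z|>C_2$.

By Lemma 5, the density $n$ and the part of $q$ with $|v|\le C_2$ contribute $O(V)$. In the part of $q$ with $|d|\le4\alpha$ we have $|v|\lesssim V$. By (12), it contributes $O(V|I|\alpha^{4/3})=O(V)$.

It remains to treat
$$h=\int_\Gamma|v|g\,dv,\qquad \Gamma=\{|v|>C_2,\ |d|>4\alpha\}.$$
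By Lemma 4(ii) and (iii), it suffices to prove that, for all $r>0$,
$$
\int\!\!\int_I\mathbf 1_{\{|Z|\le r\}}\mathbf 1_\Gamma\,|v_z|^3\kappa^2\,ds\,d\mu\lesssim\frac rV\big(\mathcal M+G(I)\big).\tag{23}
$$
Put $P_z=\max_I|v_z|$ and distinguish two cases.

*Case $P_z\le V/4$.* Let $\nu=-U(s_0)/|U(s_0)|$. By Lemma 5,
$$\nu\cdot\dot Z\ge0.99V-V/4-\alpha\ge V/2\quad\text{on }I.$$
Differentiating $\gamma_z^5\,\psi(\nu\cdot Z)$ and integrating gives
$$
V\int_I\mathbf 1_{\{|Z|\le r\}}\gamma_z^5\,ds\lesssim r\Big(\sum_{s\in\partial I}\gamma_z^5+\int_I\Big|\frac d{ds}\gamma_z^5\Big|\,ds\Big).
$$
On $\Gamma$ we have $|v_z|^3\kappa^2\le|v_z|^5\lesssim\gamma_z^5$. Integrating in $\mu$ proves (23) for these particles.

*Case $P_z>V/4$.* Apply Lemma 5 both to $z$ and to the target. It gives $|v_z|\approx P_z$ on $I$, and $\sup_I|d|+\int_I|\dot d|\lesssim P_z$. Lemma 4(i), with the constant weight $\omega=P_z^3$, bounds the inner integral in (23) by
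$$CrP_z^4\lesssim\frac rV|v_z(s_0)|^5.$$
Integrating in $\mu$ completes the proof of (23). ∎

Fix a target, with energy $e$ and corrected speed $\gamma$. Sum Lemma 8 over the relevant windows. Using (20), Cauchy–Schwarz, (15), and $G(J)\lesssim\mathcal M$ from (22), we get
$$
\begin{aligned}
\int_J\mathbf 1_{\{V\le|U|<2V\}}|\dot e|\,ds
&\lesssim1+N_{V/4}V+\ell\sqrt{\frac{L\,(N_{V/4}\mathcal M+G(J))}V}\\
&\lesssim\ell^2LV^{-1/2}+\ell^2L\mathcal M^{1/2}V^{-5/4}\\
&\lesssim\ell^2L^{55/34}V^{-5/4}.
\end{aligned}
$$
The last step uses $V^{3/4}\le L^{3/8}\le\mathcal M^{1/2}$.

Now $\frac d{ds}\gamma^{13/4}=\frac{13}8\gamma^{5/4}\dot e$. Also $\gamma\le|U|$, and $\gamma=0$ when $|U|\le4W_0$. Summing over the $O(\ell)$ dyadic values of $V$ gives
$$\operatorname{osc}_J\gamma^{13/4}\lesssim\ell^3L^{55/34}.$$
Since $(\operatorname{osc}_J\gamma)^{13/4}\le\operatorname{osc}_J\gamma^{13/4}$, estimate (21) yields
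$$\operatorname{osc}_J|U|\lesssim\ell L^{110/221}.$$
This is the second estimate in (10), and Proposition 3 is proved. ∎
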